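\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathcal H}
\newcommand{\CV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\newcommand{\vev}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Constraints on the Phases of Adjoint QCD$_4$ with Two Flavors from Positivity and a Hidden Cubic Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider four-dimensional adjoint QCD with a simple gauge group $G$ and two massless Weyl flavors. Its $SU(2)_R$ chiral symmetry has no cubic anomaly, and 't~Hooft anomaly matching admits phases in which this symmetry is unbroken and acts on only a few free composite fermions. Examples are the Coulomb phases that C\'ordova and Dumitrescu obtained from $\mathcal N=2$ supersymmetric Yang-Mills theory, and the confining phase of Anber and Poppitz. Working in the standard framework of QCD inequalities, we show that none of these phases can occur. If $SU(2)_R$ is unbroken and is carried in the infrared by free composite fermions, they must be doublets, each created by one elementary fermion dressed with glue. If $n_+$ of the dressed operators are left-handed and $n_-$ are right-handed, then $n_+-n_-=\dim G$. This is the matching condition for the cubic anomaly of a single flavor, whose number current is not conserved. It requires at least $\dim G$ massless doublets, while the phases above have only $\operatorname{rank}G$. In particular, the vacuum of the $\mathcal N=2$ theory with a small scalar mass cannot be continued to adjoint QCD. Among the candidate phases of C\'ordova and Dumitrescu, only the $\CP^1$ sigma model survives.
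\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we derive a constraint on the IR behavior of two-flavor adjoint QCD that does not follow from 't~Hooft anomaly matching. It rules out every chirally symmetric candidate phase proposed in~\cite{CD,AP}, as well as their analogues for other gauge groups.

\subsection{Two-Flavor Adjoint QCD and its Candidate Phases}\label{ssec:cand}

The theory consists of a gauge field $v$ for a compact simple group $G$ and two massless adjoint Weyl fermions $\lambda^i_\alpha$, $i=1,2$, which we call gauginos. They form a doublet of the chiral symmetry $SU(2)_R$. The classical $U(1)_r$ symmetry that assigns charge $1$ to $\lambda^i$ is reduced to $\Z_{4h^\vee}$ by the Adler-Bell-Jackiw (ABJ) anomaly, where $h^\vee$ is the dual Coxeter number.

C\'ordova and Dumitrescu~\cite{CD} generated candidate phases for $G=SU(2)$ from the Seiberg-Witten solution~\cite{SW} of $\mathcal N=2$ supersymmetric Yang-Mills (SYM) theory. That theory flows to adjoint QCD when its scalar is given a mass $M$ far above the strong-coupling scale $\Lambda$. They found three kinds of candidates, all of which match the 't~Hooft anomalies by construction:
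\begin{itemize}
\item[a)] Coulomb phases with a photon and one massless $SU(2)_R$ doublet $\rho^i_\alpha$. The phase at the origin $u=0$ of the Coulomb branch preserves $\Z_8$, under which $\rho$ has charge $3$. It is the true vacuum of the deformed $\mathcal N=2$ theory when $M\ll\Lambda$~\cite{LR,CD}. Whether it persists to $M\gg\Lambda$ was left open.
\item[b)] A confining phase with $\Z_8\to\Z_4$, one massless doublet, and a $\Z_2$ gauge theory. This completes the proposal of Anber and Poppitz~\cite{AP}, which was modeled on the dynamics on a small circle~\cite{Unsal}.
\item[c)] A confining phase with $SU(2)_R\to U(1)_R$, described by two $\CP^1$ sigma models.
\end{itemize}

A variant of b) with unbroken $\Z_8$~\cite{BS} was later shown to conflict with anomaly matching~\cite{CO} (see also~\cite{WW}). No argument of this kind can exclude a) or b). D'Hoker, Dumitrescu, Gerchkovitz and Nardoni~\cite{DDGN} have argued for c), and for its generalization to $SU(N)$, by extrapolating a semiclassical abelian dual to large $M$. Lattice simulations have looked for a light composite fermion, but they have not settled the phase of the massless theory~\cite{Bi,ABBL}. To our knowledge, neither a) nor b) has been excluded.

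\subsection{A Matching Condition for Composite Fermions}\label{ssec:result}

We work in the framework used for QCD inequalities~\cite{Weingarten,VW}. The euclidean path integral is regulated in such a way that the gauge fields are smooth and have positive weight, and the fermions are integrated out exactly in each gauge field. Correlation functions are assumed to have an infinite-volume limit, which decomposes into Poincar\'e-invariant vacua obeying cluster decomposition. Our results hold at this level of rigor. We do not attempt a mathematical construction of the theory.

We say that the theory is in a \emph{composite-fermion phase} if it has finitely many vacua, each of which preserves $SU(2)_R$ and is described at long distances by two sectors:
\begin{itemize}
\item Free massless Weyl fermions $\rho$ in non-trivial representations of $SU(2)_R$. They are created by gauge-invariant operators, and all of their interactions are suppressed by powers of the energy.
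\item An arbitrary unitary theory on which $SU(2)_R$ acts trivially. It may contain photons, a TQFT, or interacting massless fields.
\end{itemize}
We assume nothing about confinement or the realization of discrete symmetries. Phases a) and b) are of this type.

By a \emph{dressed gaugino} we mean a gauge-invariant spinor operator that contains one $\lambda$, no $\bar\lambda$, and an arbitrary functional of the gauge field. An example is $\tr(v_{\mu\nu}\sigma^{\mu\nu}\lambda^i)$. Since the glue can carry Lorentz indices, a dressed gaugino can have either chirality. Our main result is that in any composite-fermion phase:
\begin{itemize}
\item[1.)] All of the fermions $\rho$ are $SU(2)_R$ doublets. Let $n$ be the number of doublets.
\item[2.)] They have a basis in which each $\rho$, or its conjugate, is the IR limit of a dressed gaugino. Let $n_+$ of these dressed gauginos be left-handed and $n_-=n-n_+$ right-handed.
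\item[3.)] These numbers satisfy
\begin{equation}\label{eq:main}
n_+-n_-=\dim G~,\qquad\text{and hence}\qquad n\geq\dim G~.
\end{equation}
\end{itemize}
The Witten anomaly of $SU(2)_R$~\cite{Witten} only implies $n=\dim G$ modulo $2$. The derivation also applies if the adjoint is replaced by another real representation of the Lie algebra that is irreducible over $\mathbb C$, with $\dim G$ replaced by its dimension.

\subsection{Consequences for the Candidate Phases}

\begin{itemize}
\item For $G=SU(2)$ we need $n\geq3$, while a) and b) have $n=1$. Both are excluded, and no change to their gauge or topological sectors can repair them. Of the candidates in section~\ref{ssec:cand}, only the $\CP^1$ phase is left.
\item For any $G$, a smooth point on the Coulomb branch of $\mathcal N=2$ SYM has $n=\operatorname{rank}G$. No such point describes adjoint QCD. The same is true of any phase obtained from it by giving mass to scalars, or by condensing $SU(2)_R$-neutral electric or magnetic charges.
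\item The small-$M$ Coulomb vacuum of~\cite{CD,DDGN} cannot be continued to adjoint QCD. At large $M$ the deformed $\mathcal N=2$ theory differs from adjoint QCD by small symmetric perturbations. If the phase of adjoint QCD is stable against these, as the $\CP^1$ phase is, there must be a phase transition at finite $M$.
\item The case $n=0$ is excluded even when $\dim G$ is even and there is no Witten anomaly.
\end{itemize}

We do not prove that $SU(2)_R$ is spontaneously broken. Our assumptions do not cover an interacting CFT on which $SU(2)_R$ acts, or phases in which it acts on massless scalars or on massless gauge-charged fields. Composite-fermion phases with $n\geq\dim G$ also remain possible. The spectrum considered by Poppitz and Ryttov~\cite{PR}, mainly for three flavors, consists of $\dim G$ dressed gauginos and saturates~\eqref{eq:main}.

The bound is also saturated in a weakly coupled relative of adjoint QCD. Add adjoint scalars without Yukawa couplings, which preserves positivity, and let them higgs $G$ to its center. Then $n_+=\dim G$ and $n_-=0$. By contrast, $\mathcal N=2$ SYM itself violates~\eqref{eq:main}. Its Yukawa couplings mix the two flavors and invalidate the properties of the measure on which we rely.

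\subsection{Strategy and Relation to Earlier Work}

Consider one closed gaugino loop with three current insertions. In every gauge field it has the anomaly of $\dim G$ Weyl fermions. With $N_f\geq3$ flavors, its average is the $d^{abc}$ part of a correlator of conserved currents, and the usual argument~\cite{tHooft,FSBY} ties it to the massless spectrum. With two flavors it is not a correlation function of the theory. It is a valence quantity, in the sense of partial quenching~\cite{BG}. It is an old idea to constrain composite fermions by comparing different values of $N_f$~\cite{tHooft,PW,CCLRX}, but this requires assumptions about theories other than the one of interest. We will only use the massless two-flavor theory.

Our starting point is that the mean square of an \emph{open} gaugino line, with at most one current insertion, is a physical correlator. We cut the loop into such lines and use the Cauchy-Schwarz inequality, in the spirit of Weingarten~\cite{Weingarten}. (Inequalities of this kind were used in~\cite{KKS} to exclude an exotic pattern of chiral symmetry breaking.) We combine this with a device from disordered systems, where the variance of a propagator is read off from a four-point function. Because the IR fermions are free, this variance vanishes at long distances. As a result, the averaged loop is computed by the composite fermions, which must therefore reproduce its anomaly.

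Section~\ref{sec:uv} collects the properties of the measure. Statements 1.), 2.) and 3.) are derived in sections~\ref{sec:qn}, \ref{sec:self} and~\ref{sec:match}, respectively. Two calculations are deferred to the appendices.

\section{The UV Theory and its Euclidean Measure}\label{sec:uv}

In this section we express correlation functions as averages over gauge fields, and we identify those correlators that can be interpreted as norms.

\subsection{Positivity and Reality}

Let $\sigma_\mu=(i\tau_1,i\tau_2,i\tau_3,1)$ and $\bar\sigma_\mu=\sigma_\mu^\dagger$, with $\tau_I$ the Pauli matrices. A real linear combination $A$ of the $\sigma_\mu$ is a quaternion. With $\ep=i\tau_2$, it satisfies
\begin{equation}\label{eq:quat}
A^*=\ep A\ep^{-1}~,\qquad |A|^2\equiv\tfrac12\tr AA^\dagger=\det A~.
\end{equation}
For a matrix of quaternions, $|A|^2$ denotes the sum over all entries, so that $|\tr AB|\leq2|A||B|$.

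The fermion lagrangian is $\bar\lambda_iD\lambda^i$, with $D=\bar\sigma^\mu(\partial_\mu+v_\mu)$ and $v_\mu$ a real antisymmetric color matrix. In a fixed gauge field the propagator is
\begin{equation}
\vev{\lambda^i(x)\bar\lambda_j(y)}_v=\delta^i_j\,S(x,y)~,\qquad S=D^{-1}~.
\end{equation}
Since $v_\mu$ is real, $S(x,y)$ is a color matrix of quaternions (see e.g.~\cite{Verb}). At short distances it approaches the free propagator times the identity in color,
\begin{equation}\label{eq:S0}
S_0(r)=\frac{\slashed r}{2\pi^2r^4}~,\qquad \slashed r=\sigma_\mu r^\mu~,\qquad r=x-y~.
\end{equation}

By an operator we mean a gauge-invariant polynomial in the fermions whose coefficients are functionals of $v$, all supported in a bounded region. Local composite operators are limits of point-split ones. An operator without fermions will be called gluonic. The \emph{flavor numbers} $(q_1,q_2)$ of an operator count the fields $\lambda^i$ minus the fields $\bar\lambda_i$ for each $i$. Its charge under the Cartan subgroup $U(1)_R\subset SU(2)_R$ is $Q=q_1-q_2$, and its $U(1)_r$ charge is $q_1+q_2$.

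We place the theory on a large four-torus with antiperiodic fermions and set $\theta=0$. A correlator is \emph{balanced} if both of its total flavor numbers vanish. It then only receives contributions from gauge fields for which $D$ has index zero, and for almost all of these $D$ is invertible. Thus balanced correlators take the form
\begin{equation}\label{eq:measure}
\vev{\cdots}=\E\,\vev{\cdots}_v~,\qquad \E[\,\cdot\,]=\frac1Z\int\mathcal Dv\;e^{-\mathcal S_{\rm YM}}\det(D^\dagger D)\,[\,\cdot\,]~.
\end{equation}
This is a translation-invariant probability measure. We write $\|A\|^2=\E|A|^2$. All inequalities below are derived in finite volume, and the infinite-volume limit is taken before any long-distance limit.

\subsection{Norms as Correlation Functions}

Let $K\lambda$ and $\bar\lambda\bar K$ be two-component objects that are linear in the fermions, and let $\bar\lambda\CV\lambda$ be a bilinear. The kernels $K,\bar K,\CV$ may depend on $v$. We call them \emph{real} if their entries are quaternions. We allow $K\lambda=\lambda(x)$ and $\bar\lambda\bar K=\bar\lambda(y)$, in which case there is an open color index. Define
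\begin{equation}\label{eq:Omega}
\Omega^i=(K\lambda^i)_1(K\lambda^i)_2~,\qquad \bar\Omega_i=(\bar\lambda_i\bar K)_1(\bar\lambda_i\bar K)_2~.
\end{equation}
Here the outer subscripts are spinor indices, an open color index is summed over, and there is no sum over $i$. For real kernels, Wick's theorem and~\eqref{eq:quat} give
\begin{align}
|KS\bar K|^2&=\pm\vev{\Omega^1\,\bar\Omega_1}_v~,\label{eq:norm0}\\
KS\CV S\bar K&=\vev{K\lambda^1\,(\bar\lambda_1\CV\lambda^2)\,\bar\lambda_2\bar K}_v~,\label{eq:line}\\
|KS\CV S\bar K|^2&=\pm\tfrac12\vev{\Omega^1\,(\bar\lambda_1\CV\lambda^2)^2\,\bar\Omega_2}_v~.\label{eq:norm1}
\end{align}
The signs only depend on the ordering of the fields. To verify the last two equations, add $t\,\bar\lambda_1\CV\lambda^2$ to the exponent of the fermion path integral. The integral stays gaussian, with the same determinant, and now $\vev{\lambda^1\bar\lambda_2}=t\,S\CV S$. Then~\eqref{eq:line} and~\eqref{eq:norm1} are the terms of order $t$ in the two-point function and of order $t^2$ in the four-point function.

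All three correlators are balanced. The operators in~\eqref{eq:norm0} and~\eqref{eq:norm1} are gauge invariant even if $K$ or $\bar K$ has an open color index.

\subsection{Trading Fermion Bilinears for Glue}\label{ssec:trade}

Let $\omega$ be a linear functional on the operators in a ball that is prepared by the path integral outside the ball. It can be a vacuum expectation value, an amplitude to create a massless fermion, or a linear combination of these. We will need the following fact, for any integer $k\geq0$:
\begin{quote}
\emph{If $\omega$ annihilates all operators made of glue and $k$ fields $\lambda^1$, then it annihilates all operators with flavor numbers $(k,0)$ and $SU(2)_R$ spin $k/2$. The same holds with $\lambda^1$ replaced by $\bar\lambda_2$ and $(k,0)$ by $(0,-k)$.}
\end{quote}
The operators in question are highest-weight vectors of the classical $U(2)$ symmetry. All invariant tensors of $U(2)$ are built from Kronecker deltas. Hence such an operator is a sum of terms that contain $k$ fields $\lambda^1$, any number of singlet bilinears $\lambda^i(y)\bar\lambda_i(z)$, and glue. The gauge field equation converts the color current into glue. In appendix~\ref{app:bil} we show that the color currents generate all other singlet bilinears, which proves the claim.

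\subsection{Selecting a Vacuum}\label{ssec:vac}

In infinite volume,~\eqref{eq:measure} becomes an average over the vacua with positive weights. Vacua related by $\Z_{4h^\vee}$ have the same balanced correlators, so that there is no need to distinguish them. Any other vacua can be separated without losing positivity, as follows.

Let $X$ be the average over the torus of a real gluonic operator. By clustering, inserting a polynomial $P(X)^2$ multiplies the weight of each vacuum by $P(\vev X)^2$. The values $\vev X$ must be real (compare~\cite{VWP}). Otherwise we could choose a real polynomial that equals $\pm i$ at a conjugate pair of values and vanishes at all others, and $\E P(X)^2$ would be negative. We can therefore choose a real $P$ that selects any one value of $\vev X$. The reweighted measure is still positive and translation invariant.

After finitely many steps, the remaining vacua agree on all gluonic operators. Applying section~\ref{ssec:trade} with $k=0$ to their differences, we see that they agree on all $U(2)$ singlets. Since they preserve $SU(2)_R$, they agree on all balanced correlators. We may thus assume that~\eqref{eq:measure} computes the balanced correlators of any one chosen vacuum.

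\section{Quantum Numbers of the Massless Fermions}\label{sec:qn}

From now on we assume a composite-fermion phase. Every operator then has a long-distance expansion in operators of the IR theory with the same $SU(2)_R$ quantum numbers. Fermionic operators have half-integer $SU(2)_R$ spin, and so do the fields $\rho$. The \emph{IR limit} of a fermionic operator is its component along the dimension-$\frac32$ fields $\rho,\bar\rho$.

An IR operator with non-zero integer $SU(2)_R$ spin contains at least two of these fields, so that its dimension is at least $3$. Therefore
\begin{equation}\label{eq:decay}
\vev{N(x)N'(y)}=O\big(|x-y|^{-6}\big)\qquad\text{if $N$ is bosonic and has no singlet component.}
\end{equation}

\subsection{An Inequality for Fermionic Two-Point Functions}

A fermionic operator is a sum of terms of the form
\begin{equation}\label{eq:Psi}
\Psi=\sum_{m,l}t_{ml}(v)\,X^{(1)}_m\,Y^{(2)}_l~.
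\end{equation}
Here $X^{(1)}_m$ is a product of fields of the first flavor at fixed points, and $m$ runs over all of their spin and color components. The same goes for $Y^{(2)}_l$ and the second flavor. Exactly one of the flavor numbers $q_1,q_2$ of $\Psi$ is odd. Let $\Psi'$ be the conjugate operator, written in the same way with primes, and placed at a distance $L$ from $\Psi$.

In a fixed gauge field the two flavors are independent. The Cauchy-Schwarz inequality for the sum over components gives
\begin{equation}\label{eq:cs0}
|\vev{\Psi\Psi'}_v|^2\leq|t|^2|t'|^2\sum_{m,m'}|\vev{X_mX'_{m'}}_v|^2\sum_{l,l'}|\vev{Y_lY'_{l'}}_v|^2~,
\end{equation}
where $|t|^2=\sum|t_{ml}|^2$ is gauge invariant. By~\eqref{eq:quat}, complex conjugation of a one-flavor correlator amounts to acting with $\ep$ on every spinor index. Let $C_{m\tilde m}$ be the resulting product of $\ep$ symbols. We can represent the conjugate correlator using the other flavor,
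\begin{equation}
\sum_{m,m'}|\vev{X_mX'_{m'}}_v|^2=\pm\vev{N_XN_{X'}}_v~,\qquad N_X=\sum_{m,\tilde m}C_{m\tilde m}X^{(1)}_mX^{(2)}_{\tilde m}~.
\end{equation}
Set $N_1=|t|^2N_X$ and $N_2=N_Y$, and similarly with primes. These operators are gauge invariant, and $N_i$ has flavor numbers $(q_i,q_i)$. Applying the Cauchy-Schwarz inequality for $\E$ to~\eqref{eq:cs0}, we find
\begin{equation}\label{eq:cs}
|\vev{\Psi\Psi'}|^2\leq|\vev{N_1N_1'}|\;|\vev{N_2N_2'}|~.
\end{equation}

The operator $N_i$ is invariant under the exchange of the two flavors. Transposing $C$ gives a sign $(-1)^{q_i}$, and so does reordering the two factors. The exchange is the element $\tau_1=i\cdot(-i\tau_1)$ of $U(2)$, and the phase $i\in U(1)_r$ acts on $N_i$ as $(-1)^{q_i}$. It follows that $-i\tau_1\in SU(2)_R$ also acts as $(-1)^{q_i}$. When $q_i$ is odd, $N_i$ therefore has no singlet component, and its factor in~\eqref{eq:cs} is $O(L^{-6})$ by~\eqref{eq:decay}.

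Now suppose that $\Psi$ has a non-zero IR limit. Then the left side of~\eqref{eq:cs} is of exact order $L^{-6}$ in a generic direction. The factor on the right with even $q_i$ cannot tend to zero, and clustering implies
\begin{equation}\label{eq:vev}
\vev{N_i}\vev{N_i'}\neq0\qquad\text{for the flavor with even $q_i$}~.
\end{equation}

\subsection{Minimal Interpolating Operators}\label{ssec:min}

Multiply $\Psi$ by $N_i'/\vev{N_i'}$, placed at a distance $R$. The product has flavor numbers
\begin{equation}
(q_1-q_i,\,q_2-q_i)=(Q,0)\quad\text{or}\quad(0,-Q)~.
\end{equation}
By clustering, its IR limit approaches that of $\Psi$ as $R\to\infty$. The IR limits of operators with given flavor numbers form a finite-dimensional vector space, which is closed. The IR limit of $\Psi$ is therefore exactly that of an operator with flavor numbers $(Q,0)$ or $(0,-Q)$.

Consider a massless fermion of $SU(2)_R$ spin $k/2$, and an operator whose IR limit is its top component, with $Q=k$. We apply the preceding argument to each term~\eqref{eq:Psi} of this operator, project onto spin $k/2$, and use section~\ref{ssec:trade}. We conclude that the top component is a sum of IR limits of operators of the form
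\begin{equation}\label{eq:minimal}
(\text{glue})\times\underbrace{\lambda^1\cdots\lambda^1}_{k}\qquad\text{or}\qquad(\text{glue})\times\underbrace{\bar\lambda_2\cdots\bar\lambda_2}_{k}~.
\end{equation}

This already rules out the $SU(2)$ Coulomb phase at $u=0$. There $\Z_8$ is unbroken and the doublet $\rho$ has charge $3$, while the operators~\eqref{eq:minimal} with $k=1$ have charge $\pm1$. It does not rule out phases with $\Z_8\to\Z_4$, because $3=-1$ modulo $4$.

\subsection{Absence of Higher Representations}

Let $\Psi$ be of the first type in~\eqref{eq:minimal}, with $k=2p+1\geq3$. (The second type follows by conjugation and an $SU(2)_R$ rotation.) The propagators between the fields in $\Psi$ and those in $\Psi'$ form a finite matrix of quaternions. Quaternionic unitary transformations bring it to a real diagonal form with entries $s_1\geq s_2\geq\cdots\geq0$. As a complex matrix, it has each singular value $s_j$ twice. The correlator $\vev{\Psi\Psi'}_v$ is a matrix element of its $k$-th exterior power, so that
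\begin{equation}\label{eq:ext}
|\vev{\Psi\Psi'}_v|\leq c_k\,|t||t'|\;s_1^2\cdots s_p^2\,s_{p+1}\leq c_k\,|t||t'|\,\sqrt{e_p\,e_{p+1}}~.
\end{equation}
Here $c_k$ is a combinatorial constant, and $e_p$ is the $p$-th elementary symmetric polynomial in the $s_j^2$.

Let $\Omega^1$ be the bilinear~\eqref{eq:Omega}, summed over the colors and the points in $\Psi$, and let $\bar\Omega_1$ be the corresponding sum for $\Psi'$. Both are invariant under the transformations used to diagonalize the propagator. Hence
\begin{equation}
\vev{(\Omega^1)^p\,(\bar\Omega_1)^p}_v=\pm(p!)^2e_p~.
\end{equation}
(See~\cite{Detmold} for similar formulas for multi-pion correlators.) For $p\geq1$ the operator $(\Omega^1)^p$ has $Q\neq0$. By~\eqref{eq:decay}, both $\E[|t|^2|t'|^2e_p]$ and $\E[e_{p+1}]$ are $O(L^{-6})$. Then~\eqref{eq:ext} and the Cauchy-Schwarz inequality give $\vev{\Psi\Psi'}=O(L^{-6})$, so that the IR limit of $\Psi$ vanishes. Thus $k=1$, which is statement 1.).

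\section{The Massless Fermions in a Fixed Gauge Field}\label{sec:self}

In this section we show that the composite fermions propagate freely in a typical gauge field, and not just on average. We then use this fact to express the $SU(2)_R$ current in terms of dressed gauginos.

\subsection{The Scaling Limit}\label{ssec:scaling}

We measure distances in units of a large length $L$ and rescale $\lambda(x)\to L^{3/2}\lambda(Lx)$, and likewise $\bar\lambda$. The propagator becomes $L^3S(Lx,Ly)$, which we continue to call $S(x,y)$.

Call an operator \emph{raising} if its only fermions are $\lambda^1$ and $\bar\lambda_2$, and \emph{lowering} if they are $\lambda^2$ and $\bar\lambda_1$. Every operator in~\eqref{eq:norm0}--\eqref{eq:norm1} is of one of these types. Such an operator contains exactly $|Q|$ fermions, so that it is rescaled by $L^{3|Q|/2}$. Since all $\rho$ are doublets, $\frac32|Q|$ is also the lowest possible dimension of an IR operator of charge $Q$. It is attained by products of $|Q|$ free fermions.

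When several raising operators approach each other, their product is again raising. Its expansion starts at a dimension no lower than the sum of the dimensions of the factors. There are thus no enhanced contributions from nearby points. In particular, no contact term can involve the identity or an order parameter. The same holds for lowering operators.

Consider then a correlator of rescaled raising and lowering operators in a compact region, in which the raising operators stay a fixed distance away from the lowering ones. The effective theory tells us that:
\begin{itemize}
\item[i)] The correlator is bounded, uniformly in the positions and in $L$.
\item[ii)] At distinct points, it converges as $L\to\infty$ to the corresponding correlator of free fermions. By i), the same is true after integration against test functions.
\end{itemize}
Together with~\eqref{eq:decay} and clustering, this is all we will need to know about long distances.

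\subsection{Self-Averaging}

Let $\chi^i=K\lambda^i$ be a dressed gaugino, and let $\bar\chi_i=\bar\lambda_i\bar K$ be an operator of the conjugate type. Any complex $2\times2$ matrix can be written uniquely as $A+iB$ with $A,B$ quaternions, and this splitting commutes with rotations. The real operators therefore span all dressed gauginos.

We smear these operators with a real function of unit integral and radius $\ell$, in the rescaled units, and absorb the smearing into $K,\bar K$. The limit $L\to\infty$ is always taken at fixed $\ell$. For real $K,\bar K$ and $|x-y|>2\ell$, the propagator
\begin{equation}
\mathcal G(x,y)=(KS\bar K)(x,y)=\vev{\chi^1(x)\bar\chi_1(y)}_v
\end{equation}
is a random quaternion. By~\eqref{eq:quat}, its variance is
\begin{equation}\label{eq:var}
\|\mathcal G-\E\mathcal G\|^2=\E\det\mathcal G-\det\E\mathcal G~.
\end{equation}
The first term is the four-point function~\eqref{eq:norm0} of two $\chi^1$ and two $\bar\chi_1$. By ii), its limit is given by Wick's theorem for the IR fermions. The contraction of the two $\chi^1$ with each other vanishes by $U(1)_R$ symmetry. The remaining contractions give the determinant of the limiting two-point function, which cancels the second term in~\eqref{eq:var}. Therefore
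\begin{equation}\label{eq:self}
\lim_{L\to\infty}\|\mathcal G-\E\mathcal G\|=0~.
\end{equation}
By linearity this also holds for complex $K,\bar K$.

\subsection{The $SU(2)_R$ Current}\label{ssec:current}

Let $\CH$ be the $n$-dimensional space of left-handed doublets of dimension $\frac32$ in the IR theory. The two-point function equips it with a positive inner product. The right-handed doublets form the conjugate space $\CH^\dagger$. Let $\CH_+\subset\CH$ and $\CH_-\subset\CH^\dagger$ consist of the IR limits of left-handed and right-handed dressed gauginos, and set $n_\pm=\dim\CH_\pm$. The case $k=1$ of~\eqref{eq:minimal} says that
\begin{equation}\label{eq:span}
\CH=\CH_++\CH_-^\dagger~.
\end{equation}

The two summands are orthogonal. To see this, let $\chi$ be left-handed and $\chi'$ right-handed, with conjugates $\bar\chi,\bar\chi'$. At four separated points,
\begin{equation}
\vev{\chi^1(x)\,\bar\chi_1(z)\,\chi'^2(y)\,\bar\chi'_2(w)}=\E\big[\mathcal G(x,z)\otimes\mathcal G'(y,w)\big]~.
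\end{equation}
By~\eqref{eq:self}, the right side tends to the product of two two-point functions. In the IR theory, the left side has the additional contraction $\vev{\chi^1\chi'^2}\vev{\bar\chi_1\bar\chi_2'}$, which must therefore vanish. It is proportional to the absolute square of the inner product between the corresponding elements of $\CH_+$ and $\CH_-^\dagger$. Hence~\eqref{eq:span} is an orthogonal direct sum, and $n=n_++n_-$. This is statement 2.).

Choose real dressed gauginos $\chi^{ia}=K_a\lambda^i$, $a=1,\ldots,n$, whose IR limits $\psi^{ia}$ form bases of $\CH_+$ and $\CH_-$. Set $\gamma_a^\mu=\bar\sigma^\mu$ for the left-handed ones and $\gamma_a^\mu=\sigma^\mu$ for the right-handed ones. We can then find real operators $\bar\chi_{ia}=\bar\lambda_i\bar K_a$ whose IR limits form the dual basis,
\begin{equation}\label{eq:dual}
\vev{\psi^{ia}(x)\,\bar\psi_{jb}(y)}=\delta^i_j\,\delta^a_b\,(\gamma_a\cdot\partial)^{-1}(x,y)~.
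\end{equation}
Indeed, the pairing of $\CH_\pm$ with its conjugate space is non-degenerate. Its matrix elements between real operators are real, because both $\E\mathcal G$ and the free propagator are quaternions.

The fields $\psi,\bar\psi$ are a complete set of canonically normalized IR fermions. The IR limit of the conserved current is fixed by its Ward identity to be their Noether current,
\begin{equation}\label{eq:current}
\bar\lambda_1\bar\sigma^\mu\lambda^2\quad\longrightarrow\quad\sum_a\bar\psi_{1a}\gamma_a^\mu\psi^{2a}~.
\end{equation}

\section{Matching the Cubic Anomaly}\label{sec:match}

We now turn to the triangle diagram of one flavor in a fixed gauge field,
\begin{equation}\label{eq:Gamma}
\Gamma^{\mu\nu\rho}(x,y,z)=\tr\big[\bar\sigma^\mu S(x,y)\bar\sigma^\nu S(y,z)\bar\sigma^\rho S(z,x)\big]+(y,\nu\leftrightarrow z,\rho)~.
\end{equation}
We first express its anomaly as an integral over triangles of any chosen size. We then evaluate this integral for large triangles.

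\subsection{A Sum Rule}

In this subsection we undo the rescaling and work on the torus. The Dirac equation implies
\begin{equation}
\frac{\partial}{\partial x^\mu}\big[S(z,x)\bar\sigma^\mu S(x,y)\big]=S(z,y)\big(\delta(x-y)-\delta(x-z)\big)~.
\end{equation}
These contact terms cancel between the two orientations in~\eqref{eq:Gamma}. Away from the total diagonal $x=y=z$, the function $\Gamma$ is locally integrable, because $S=O(r^{-3})$. In this region it is conserved as a distribution in each of its arguments.

Let $\varphi$ be a smooth non-increasing function that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $L$ much smaller than the torus, define
\begin{equation}\label{eq:W}
\begin{split}
\eta_L&=\varphi\Big(\big(|x-y|^2+|y-z|^2+|z-x|^2\big)/L^2\Big)~,\\
W^L_{\mu\nu\rho}&=\frac{\partial}{\partial x^\mu}\Big(\eta_L\;\ep_{\nu\rho\alpha\beta}(y-x)^\alpha(z-x)^\beta\Big)+\text{cyclic}~.
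\end{split}
\end{equation}
The cyclic permutations act on the pairs $(x,\mu)$, $(y,\nu)$, $(z,\rho)$. The terms in which $\eta_L$ is not differentiated add up to
\begin{equation}
\eta_L\,\ep_{\mu\nu\rho\alpha}\big((y-z)+(z-x)+(x-y)\big)^\alpha=0~.
\end{equation}
Thus $W^L$ is supported on triangles whose diameter is of order $L$.

Consider the integral of $\Gamma^{\mu\nu\rho}W^L_{\mu\nu\rho}$ over all three points. It does not depend on $L$. This is because $\eta_L-\eta_{L'}$ vanishes near the total diagonal, so that we can integrate by parts and use conservation. We evaluate the integral by taking $L\to0$ in the given smooth gauge field. By scaling, only the leading singularity~\eqref{eq:S0} contributes, and the color trace gives $\dim G$. Therefore
\begin{equation}\label{eq:sumrule}
\frac1{\rm Vol}\int d^4x\,d^4y\,d^4z\;\Gamma^{\mu\nu\rho}W^L_{\mu\nu\rho}=I_0\dim G~,
\end{equation}
for every $L$ and every $v$ with invertible $D$. Here $I_0$ is the value for one free left-handed fermion. It is a position-space form of the ABJ anomaly coefficient, and we check in appendix~\ref{app:tri} that $I_0\neq0$. A right-handed fermion gives $-I_0$, since $W^L$ is odd under reflections.

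We now average~\eqref{eq:sumrule}, use translation invariance, and return to the rescaled units,
\begin{equation}\label{eq:sumavg}
\int d^4y\,d^4z\;\E\,\Gamma^{\mu\nu\rho}(0,y,z)\;W^1_{\mu\nu\rho}=I_0\dim G~.
\end{equation}

\subsection{A Uniform Bound}

By~\eqref{eq:norm0}, $\|S(y,z)\|^2$ is the two-point function of an $SU(2)_R$ triplet. It is $O(|y-z|^{-6})$ at long distances by~\eqref{eq:decay}, and at short distances by~\eqref{eq:S0}. This bound is unchanged by the rescaling.

Restrict to triangles whose diameter lies in a fixed compact interval of $(0,\infty)$. Label the points so that $|y-z|$ is the shortest side. Both other sides are then at least half the diameter. By~\eqref{eq:norm1},
\begin{equation}
\|S(z,x)\bar\sigma^\mu S(x,y)\|^2=\pm\tfrac12\big\langle\Omega^1(z)\,(\bar\lambda_1\bar\sigma^\mu\lambda^2)^2(x)\,\bar\Omega_2(y)\big\rangle~.
\end{equation}
The operators at $y$ and $z$ are both raising, so that this correlator is bounded by property~i), even as $y\to z$. The Cauchy-Schwarz inequality now gives
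\begin{equation}\label{eq:dom}
\E\,|\Gamma^{\mu\nu\rho}(x,y,z)|\leq\frac{C}{|y-z|^3}~,
\end{equation}
with $C$ independent of $L$. The right side is integrable. This justifies the infinite-volume limit of~\eqref{eq:sumavg}.\footnote{Since $\E\Gamma$ is not itself a correlator, we take this limit weakly, and along a subsequence of volumes if necessary. All of our estimates are in terms of physical correlators and hold for any such subsequence.} It also shows that the $L\to\infty$ limit of~\eqref{eq:sumavg} is determined by the weak limit of $\E\Gamma$ at three distinct points.

\subsection{The Triangle Diagram at Long Distances}

Because of~\eqref{eq:dom}, it suffices to integrate $\E\Gamma$ against products of three real test functions $f_\mu(x)$, $g_\nu(y)$, $h_\rho(z)$ with disjoint compact supports. We take $\ell$ to be much smaller than the distances between the supports. For each test function we define two real vertices,
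\begin{equation}
j_f=f_\mu\bar\sigma^\mu~,\qquad \tilde\jmath_f=\sum_a\bar K_a\,f_\mu\gamma_a^\mu\,K_a~.
\end{equation}
The first is the vertex of the conserved current. The second is its analogue for the smeared dressed gauginos. We denote their difference by $d_f=j_f-\tilde\jmath_f$.

By~\eqref{eq:current}, the lowering operator $\bar\lambda_1d_f\lambda^2$ flows to the difference between the free current and the same current built from smeared fields. Insert its square into~\eqref{eq:norm1}, with $\Omega^1$ and $\bar\Omega_2$ away from the support of $f$. In the free theory, the fields $\bar\psi_1$ and $\psi^2$ cannot contract with each other. They can only contract with the distant operators, and the resulting propagators are smooth on the support of $f$. The effect of the smearing therefore disappears as $\ell\to0$. Using property~ii), we conclude that
\begin{equation}\label{eq:small}
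\lim_{\ell\to0}\,\lim_{L\to\infty}\|KS\,d_f\,S\bar K\|=0~.
\end{equation}
Each end of this line may be an elementary or a dressed gaugino. By i), the norm is bounded uniformly in $L$, $\ell$ and the positions of the ends, so that we may integrate~\eqref{eq:small} over these positions.

We now replace the vertices of the loop one at a time,
\begin{equation}\label{eq:tele}
\Tr(j_fSj_gSj_hS)=\Tr(d_fSj_gSj_hS)+\Tr(\tilde\jmath_fSd_gSj_hS)+\Tr(\tilde\jmath_fS\tilde\jmath_gSj_hS)~.
\end{equation}
Let us examine the averages of the three terms on the right as $L\to\infty$ and then $\ell\to0$:
\begin{itemize}
\item We cut the first loop at the vertices $j_g$ and $j_h$. Its average is bounded by
\begin{equation}
2\int d^4y\,d^4z\;|g(y)|\,|h(z)|\;\|(Sd_fS)(z,y)\|\;\|S(y,z)\|~.
\end{equation}
The last norm is bounded, so that this tends to zero by~\eqref{eq:small}.

\item We cut the second loop at $\tilde\jmath_f$ and $j_h$. Its average is bounded by
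\begin{equation}
2\sum_a\int d^4x\,d^4z\;|f(x)|\,|h(z)|\;\|(K_aSd_gS)(x,z)\|\;\|(S\bar K_a)(z,x)\|~.
\end{equation}
The last norm is bounded by~\eqref{eq:norm0} and i). Hence this also tends to zero.

\item The third loop is a product of two gauge-invariant lines,
\begin{equation}\label{eq:third}
\sum_{a,b}\int d^4x\,d^4y\;f_\mu(x)g_\nu(y)\,\tr\big[\gamma_a^\mu\,\mathcal G_{ab}(x,y)\,\gamma_b^\nu\,H_{ba}(y,x)\big]~,
\end{equation}
where $\mathcal G_{ab}=K_aS\bar K_b$ and $H_{ba}=K_bSj_hS\bar K_a$. The norm $\|H_{ba}\|$ is bounded by~\eqref{eq:norm1} and i). By~\eqref{eq:self}, we may therefore replace $\mathcal G_{ab}$ by $\E\mathcal G_{ab}$, after which the average of~\eqref{eq:third} factorizes. According to~\eqref{eq:line}, $\E H_{ba}$ is a physical three-point function. Using~\eqref{eq:dual} and~\eqref{eq:current}, we find
\begin{equation}
\E\mathcal G_{ab}\to\delta_{ab}\,(\gamma_a\cdot\partial)^{-1}~,\qquad
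\E H_{ba}\to\delta_{ab}\,(\gamma_a\cdot\partial)^{-1}\,h_\rho\gamma_a^\rho\,(\gamma_a\cdot\partial)^{-1}~.
\end{equation}
The limit of~\eqref{eq:third} is thus a sum of free triangle diagrams, one for each $a$.
\end{itemize}

The left side of~\eqref{eq:tele} does not depend on $\ell$, and the other orientation of the loop is treated in the same way. We have shown that $\E\Gamma$ converges at long distances to the triangle diagram of $n_+$ left-handed and $n_-$ right-handed free fermions. Substituting into~\eqref{eq:sumavg}, we obtain
\begin{equation}
(n_+-n_-)\,I_0=I_0\dim G~.
\end{equation}
Since $I_0\neq0$, this is statement 3.).

The sum rule~\eqref{eq:sumrule} involves triangles that are large in all four directions. It therefore places no constraint on the theory on a small circle, where a single massless doublet does occur for $G=SU(2)$~\cite{Unsal}.

\appendix

\section{The Free Triangle Diagram}\label{app:tri}

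Here we show that $I_0\neq0$. Let $a=x-y$, $b=y-z$, $c=z-x$, and $R^2=|a|^2+|b|^2+|c|^2$. For $L=1$, the weight~\eqref{eq:W} is
\begin{equation}\label{eq:Wexp}
W^1_{\mu\nu\rho}=2\varphi'(R^2)\,(a-c)_\mu\,\ep_{\nu\rho\alpha\beta}\,a^\alpha b^\beta+\text{cyclic}~.
\end{equation}
Rotate the triangle into the $3$-$4$ plane. The quaternions $\slashed a,\slashed b,\slashed c$ can then be identified with complex numbers $a,b,c$, with $\sigma_3$ as the imaginary unit. The signed area $\Delta$ of the triangle obeys $2\Delta=\operatorname{Im}\bar ab=\operatorname{Im}\bar bc$.

In the first term of~\eqref{eq:Wexp} the indices $\nu,\rho$ take the values $1,2$, and $\ep_{12\alpha\beta}a^\alpha b^\beta=\pm2\Delta$. The sign is fixed by the orientation of spacetime. Since $\bar\sigma_1\slashed b\,\bar\sigma_2-\bar\sigma_2\slashed b\,\bar\sigma_1$ corresponds to $-2i\bar b$, the spinor trace is
\begin{equation}
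4\operatorname{Im}\big[(\bar a-\bar c)\,a\,\bar b\,c\big]=8\Delta\big(|a|^2+|c|^2\big)~.
\end{equation}
We add the cyclic permutations and the second orientation of the loop, which contributes equally. Including the denominators in~\eqref{eq:S0}, we find
\begin{equation}
\Gamma_{\rm free}^{\mu\nu\rho}\,W^1_{\mu\nu\rho}=\pm\frac{16}{\pi^6}\,\frac{R^2\varphi'(R^2)\,\Delta^2}{|a|^4|b|^4|c|^4}~.
\end{equation}
This function has a definite sign and does not vanish identically. Its integral $I_0$ is therefore non-zero.

\section{Color Currents Generate All Singlet Bilinears}\label{app:bil}

In this appendix we complete the argument of section~\ref{ssec:trade}. The idea of recovering bilocal fields from products of currents is due to Langerholc and Schroer~\cite{LS}.

Let $X$ be a product of fermions at distinct points of the ball, with open indices. Denote by $\omega_v(X)$ the result of integrating over all fields except for the gauge field $v$ in the ball. If $\omega$ annihilates $X$ times any gluonic coefficient, then $\omega_v(X)=0$ for all $v$. Differentiating with respect to $v$, we see that this remains true after inserting any number of color currents $\bar\lambda_i\bar\sigma^\mu T^A\lambda^i$ at other points. We now fix $v$ and call $X$ \emph{null} if it has this property. We must show that if $X$ is null, then so is $X\lambda^i(y)\bar\lambda_i(z)$.

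Let $X'$ be a null $X$ times any product of color currents, and define the spin and color matrix
\begin{equation}
U(y,z)=\omega_v\big(X'\,\lambda^i(y)\bar\lambda_i(z)\big)~.
\end{equation}
Its singularity at $y=z$ is proportional to $\omega_v(X')=0$. Away from the points in $X'$, it is therefore smooth and solves the Dirac equation in $y$ without a source. For the same reason, the product of a null $X$ with a local bilinear has no normal-ordering ambiguity. Our goal is to show that $U=0$.

For a spin matrix $\gamma$ and a color matrix $T$, let $A=\gamma\otimes T$ and $B_A=\bar\lambda_iA\lambda^i$. Let $\mathfrak m$ be the space of color matrices $T$ such that multiplication by $B_A$ preserves nullity for all $\gamma$. It contains the generators $T^A$. For $T,T'\in\mathfrak m$, Wick's theorem gives
\begin{equation}\label{eq:ope}
\begin{split}
0&=\omega_v\big(X'B_A(y)B_{A'}(z)\big)\\
&=-\tr\big[AS(y,z)A'U(z,y)\big]-\tr\big[A'S(z,y)AU(y,z)\big]+(\text{smooth at }y=z)~.
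\end{split}
\end{equation}
Here $S$ is any Green's function for $D$ in the ball. The double contraction drops out, since it multiplies $\omega_v(X')$.

Suppose that $U(y,z)=U_p(r)+O(|r|^{p+1})$ everywhere along the diagonal, where $r=y-z$ and $U_p$ is a homogeneous polynomial of degree $p$ with $z$-dependent coefficients. This is certainly true for $p=0$. Up to a sign, the leading part of the two traces in~\eqref{eq:ope} is
\begin{equation}\label{eq:lead}
\frac1{2\pi^2r^4}\,\tr\Big[\big((-1)^pA\slashed rA'-A'\slashed rA\big)\,U_p(r)\Big]~.
\end{equation}
It is the leading homogeneous part of a smooth function, and hence a polynomial. The trace must then vanish for all complex $r$ with $r^2=0$.

Such a non-zero vector has the form $\slashed r=\xi\zeta^T$, with two-component spinors $\xi,\zeta$. Choose $\gamma'=\kappa\,\xi^T\ep$ with $\zeta^T\kappa=1$, so that $\gamma'\slashed r=0$ and $\slashed r\gamma'=\xi\xi^T\ep$. Since $\gamma$ is arbitrary, we obtain
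\begin{equation}\label{eq:null}
\xi^T\ep\;\tr_{\rm color}\big[TT'\,U_p(\xi\zeta^T)\big]=0\qquad\text{for all }\xi,\zeta~.
\end{equation}
We use this equation twice:
\begin{itemize}
\item For $p=0$ it says that $\tr_{\rm color}[TT'U(z,z)]=0$, so that $TT'\in\mathfrak m$. Thus $\mathfrak m$ is an associative algebra that contains the generators of an irreducible representation. By Burnside's theorem it contains all color matrices.
\item For general $p$ it now says that $\xi^T\ep\,U_p(\xi\zeta^T)=0$. The leading part of the Dirac equation is $\bar\sigma^\mu\partial_\mu U_p=0$. It implies that the coefficients of $U_p$ are totally symmetric in their $p+1$ undotted indices, one from $\lambda$ and $p$ from the factors of $r$. They are then also symmetric in the $p$ dotted indices from the factors of $r$. The expression $\xi^T\ep\,U_p(\xi\zeta^T)$ is the contraction of these indices with $p+1$ copies of $\xi$ and $p$ copies of $\zeta$. It can only vanish identically if $U_p=0$.
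\end{itemize}
By induction on $p$, the function $U(y,z)$ vanishes to infinite order at $y=z$. A solution of the Dirac equation in a smooth gauge field that vanishes to infinite order at one point of a connected domain vanishes throughout that domain~\cite{Aron}. Therefore $U=0$.

\begin{thebibliography}{99}

\bibitem{CD} C.~C\'ordova and T.~T.~Dumitrescu, ``Candidate phases for $SU(2)$ adjoint QCD$_4$ with two flavors from $\mathcal N=2$ supersymmetric Yang-Mills theory,'' SciPost Phys.\ {\bf 16} (2024) 139, arXiv:1806.09592.

\bibitem{AP} M.~M.~Anber and E.~Poppitz, ``Two-flavor adjoint QCD,'' Phys.\ Rev.\ D {\bf 98} (2018) 034026, arXiv:1805.12290.

\bibitem{SW} N.~Seiberg and E.~Witten, ``Electric-magnetic duality, monopole condensation, and confinement in $N=2$ supersymmetric Yang-Mills theory,'' Nucl.\ Phys.\ B {\bf 426} (1994) 19.

\bibitem{LR} M.~A.~Luty and R.~Rattazzi, ``Soft supersymmetry breaking in deformed moduli spaces, conformal theories, and $N=2$ Yang-Mills theory,'' JHEP {\bf 11} (1999) 001.

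\bibitem{Unsal} M.~\"Unsal, ``Magnetic bion condensation: a new mechanism of confinement and mass gap in four dimensions,'' Phys.\ Rev.\ D {\bf 80} (2009) 065001, arXiv:0709.3269.

\bibitem{BS} Z.~Bi and T.~Senthil, ``Adventure in topological phase transitions in 3+1-D: non-abelian deconfined quantum criticalities and a possible duality,'' Phys.\ Rev.\ X {\bf 9} (2019) 021034, arXiv:1808.07465.

\bibitem{CO} C.~C\'ordova and K.~Ohmori, ``Anomaly obstructions to symmetry preserving gapped phases,'' arXiv:1910.04962.

\bibitem{WW} Z.~Wan and J.~Wang, ``Adjoint QCD$_4$, deconfined critical phenomena, symmetry-enriched topological quantum field theory, and higher symmetry extension,'' Phys.\ Rev.\ D {\bf 99} (2019) 065013, arXiv:1812.11955.

\bibitem{DDGN} E.~D'Hoker, T.~T.~Dumitrescu, E.~Gerchkovitz and E.~Nardoni, ``Cascading from $\mathcal N=2$ supersymmetric Yang-Mills theory to confinement and chiral symmetry breaking in adjoint QCD,'' arXiv:2412.20547.

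\bibitem{Bi} Z.~Bi, A.~Grebe, G.~Kanwar, P.~Ledwith, D.~Murphy and M.~L.~Wagman, ``Lattice analysis of $SU(2)$ with 1 adjoint Dirac flavor,'' arXiv:1912.11723.

\bibitem{ABBL} A.~Athenodorou, E.~Bennett, G.~Bergner and B.~Lucini, ``Investigating the conformal behaviour of $SU(2)$ with one adjoint Dirac flavor,'' arXiv:2103.10485.

\bibitem{Weingarten} D.~Weingarten, ``Mass inequalities for quantum chromodynamics,'' Phys.\ Rev.\ Lett.\ {\bf 51} (1983) 1830.

\bibitem{VW} C.~Vafa and E.~Witten, ``Restrictions on symmetry breaking in vector-like gauge theories,'' Nucl.\ Phys.\ B {\bf 234} (1984) 173.

\bibitem{Witten} E.~Witten, ``An $SU(2)$ anomaly,'' Phys.\ Lett.\ B {\bf 117} (1982) 324.

\bibitem{PR} E.~Poppitz and T.~A.~Ryttov, ``A possible phase for adjoint QCD,'' arXiv:1904.11640.

\bibitem{tHooft} G.~'t~Hooft, ``Naturalness, chiral symmetry, and spontaneous chiral symmetry breaking,'' NATO Sci.\ Ser.\ B {\bf 59} (1980) 135.

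\bibitem{FSBY} Y.~Frishman, A.~Schwimmer, T.~Banks and S.~Yankielowicz, ``The axial anomaly and the bound state spectrum in confining theories,'' Nucl.\ Phys.\ B {\bf 177} (1981) 157; S.~Coleman and B.~Grossman, ``'t~Hooft's consistency condition as a consequence of analyticity and unitarity,'' Nucl.\ Phys.\ B {\bf 203} (1982) 205.

\bibitem{BG} C.~W.~Bernard and M.~F.~L.~Golterman, ``Partially quenched gauge theories and an application to staggered fermions,'' Phys.\ Rev.\ D {\bf 49} (1994) 486.

\bibitem{PW} J.~Preskill and S.~Weinberg, ``Decoupling constraints on massless composite particles,'' Phys.\ Rev.\ D {\bf 24} (1981) 1059.

\bibitem{CCLRX} L.~Ciambriello, R.~Contino, A.~Luzio, M.~Romano and L.-X.~Xu, ``A novel strategy to prove chiral symmetry breaking in QCD-like theories,'' arXiv:2404.02967.

\bibitem{KKS} I.~I.~Kogan, A.~Kovner and M.~Shifman, ``Chiral symmetry breaking without bilinear condensates, unbroken axial $Z_N$ symmetry, and exact QCD inequalities,'' Phys.\ Rev.\ D {\bf 59} (1999) 016001.

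\bibitem{Verb} J.~J.~M.~Verbaarschot, ``Spectrum of the QCD Dirac operator and chiral random matrix theory,'' Phys.\ Rev.\ Lett.\ {\bf 72} (1994) 2531.

\bibitem{VWP} C.~Vafa and E.~Witten, ``Parity conservation in quantum chromodynamics,'' Phys.\ Rev.\ Lett.\ {\bf 53} (1984) 535.

\bibitem{Detmold} W.~Detmold, ``QCD inequalities for hadron interactions,'' arXiv:1408.6919.

\bibitem{LS} J.~Langerholc and B.~Schroer, ``Can current operators determine a complete theory?,'' Commun.\ Math.\ Phys.\ {\bf 4} (1967) 123.

\bibitem{Aron} N.~Aronszajn, ``A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order,'' J.\ Math.\ Pures Appl.\ {\bf 36} (1957) 235.

\end{thebibliography}

\end{document}
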